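# Square function estimates for higher-order layer potentials without a T(b) argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barton, Hofmann and Mayboroda proved $L^2$ square function estimates for the layer potentials of elliptic operators of order $2m$ with bounded, complex, $t$-independent coefficients. We give a short self-contained proof of their theorem, for all orders and dimensions. It uses no fundamental solution, no off-diagonal estimates, no $T1$ or $Tb$ theorem, and nothing from the solution of the Kato problem. The required Carleson estimate comes from an elementary lemma about nested orthogonal projections.

## 1. Introduction

### The theorem

Let $m,n\ge1$, and write points of $\mathbb R^{n+1}$ as $(x,t)$. An *array* is a vector in $\mathbb C^N$ indexed by the multi-indices $\alpha\in\mathbb N_0^{n+1}$ with $|\alpha|=m$. We write $\langle F,G\rangle_U=\int_U F\cdot\overline G$ and $\|F\|_U=\|F\|_{L^2(U)}$, and omit $U$ when $U=\mathbb R^n$.

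Let $A=A(x)$ be a measurable complex $N\times N$ matrix such that
$$
|A(x)|\le\Lambda,\qquad
\operatorname{Re}\langle A\nabla^m\Phi,\nabla^m\Phi\rangle_{\mathbb R^{n+1}}\ge\lambda\|\nabla^m\Phi\|_{\mathbb R^{n+1}}^2
\tag{1}
$$
for some $\lambda>0$ and all $\Phi$ in the homogeneous Sobolev space $\dot W^2_m=\dot W^2_m(\mathbb R^{n+1})$. Constants $C,c>0$ depend only on $m,n,\lambda,\Lambda$.

We recall the layer potentials of [BHM1, §§2.4–2.5]. Let $g=(g_\gamma)_{|\gamma|=m-1}\in L^2(\mathbb R^n)$ have compact support and integral zero. The *single layer potential* $\mathcal Sg\in\dot W^2_m$ is the Lax–Milgram solution of
$$
\langle A\nabla^m\mathcal Sg,\nabla^m\Phi\rangle_{\mathbb R^{n+1}}=\sum_\gamma\langle g_\gamma,\partial^\gamma\Phi(\cdot,0)\rangle\qquad(\Phi\in\dot W^2_m).
$$
The right side is bounded on $\dot W^2_m$ by the trace and Poincaré inequalities.

Let $\varphi\in C_c^\infty(\mathbb R^{n+1})$, and let $f=\operatorname{Tr}_{m,|}\varphi$ consist of all $\partial^\alpha\varphi(\cdot,0)$ with $|\alpha|=m$, except $\partial_t^m\varphi(\cdot,0)$. The *double layer potential* is
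$$
\widetilde{\mathcal D}f=-\mathbf 1_+\varphi+\Pi(\mathbf 1_+A\nabla^m\varphi).
$$
Here $\mathbf 1_+$ is the indicator of $\{t>0\}$, and $\Pi J\in\dot W^2_m$ is defined by $\langle A\nabla^m\Pi J-J,\nabla^m\Phi\rangle_{\mathbb R^{n+1}}=0$ for all $\Phi\in\dot W^2_m$.

**Theorem** (Barton–Hofmann–Mayboroda). *With derivatives taken in $\{t\ne0\}$,*
$$
\int_{\mathbb R}\int_{\mathbb R^n}\big|\nabla^m\partial_t(\mathcal Sg+\widetilde{\mathcal D}f)\big|^2\,|t|\,dx\,dt\le C\big(\|f\|^2+\|g\|^2\big).
\tag{2}
$$

These $g$ are dense in $L^2(\mathbb R^n)$, and the $L^2$ closure of these $f$ is by definition $\dot W\!A^2_{m,|}(\mathbb R^n)$. So, as in [BHM1], both potentials extend by density to these spaces, with the bound (2). The cases $f=0$ and $g=0$ are the two estimates of the main theorem of [BHM1]. The kernel formulas in that paper are derived from the variational definitions above, and we do not need them.

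### Earlier proofs

For $m=1$, bounds for layer potentials were proved in [AAAHK] for real symmetric coefficients and their small perturbations. Rosén [R] treated complex coefficients, using the quadratic estimates for perturbed Dirac operators that go back to [AKMc]. Grau de la Herrán and Hofmann [GH] gave another proof, assuming Hölder continuity of solutions, by a local $Tb$ theorem.

For $m\ge2$, the only proof I know is that of the 53-page paper [BHM1]. The sequel [BHM2] takes the theorem as an input. That proof uses:

- the higher-order fundamental solution of [B];
- the $T1$ theorem of Christ and Journé, and the $T1$ and local $Tb$ theorems of [GH];
- the test functions and stopping-time lemma from the higher-order Kato problem [AHMT];
- a second family of test functions, built from the fundamental solution;
- a reduction of the case $2m\le n$ to the case $2m>n$.

For $m=1$ and block diagonal $A$, estimate (2) already implies the Kato square root inequality of [AHLMT]. Quoting a theorem of that kind would therefore import much of the difficulty. Recent work on square roots, such as [H], still obtains its Carleson estimate by a $Tb$ argument.

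### What is new

The contribution of this paper is a proof that uses none of the five ingredients above. It needs only textbook facts about Hilbert and Sobolev spaces, Plancherel's theorem, Cauchy's estimate, and the Hardy–Littlewood maximal theorem. It has three steps.

1. A Fourier transform in $t$ reduces both potentials to one oscillation estimate for a family of coercive problems on $\mathbb R^n$ (Section 2).
2. On each cube we project constants orthogonally onto the gradients of local solutions. A solution on a cube is a solution on its subcubes, so the projections are nested. This alone gives a Carleson estimate (Lemma 3), which replaces all the $Tb$ arguments.
3. A Caccioppoli inequality compares the solutions of step 1 with those of step 2 (Sections 4 and 5).

Step 2 is inspired by the subadditive energies and the multiscale Poincaré inequality of quantitative homogenization, due to Armstrong–Smart [AS] and Armstrong–Kuusi–Mourrat [AKM]. Its proof adapts the classical energy estimate for bounded submartingales. I have not found Lemma 3, or this use of those ideas, in the literature. Freezing the data at their local averages, Carleson's lemma, and the one-third shift of dyadic grids are standard devices.

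## 2. Reduction to an oscillation estimate

Write multi-indices as $\alpha=(\nu,a)\in\mathbb N_0^n\times\mathbb N_0$. The index $(0,m)$ is denoted by $\perp$, and $e_\alpha$ are the unit arrays. The *vertical part* $Y^{\rm v}$ of an array $Y$ is obtained by setting its entries with $a=0$ equal to zero.

We regard $f$ as an array with $f_\perp=0$. We regard $g$ as an array with $g=g^{\rm v}$, by placing $g_\gamma$ in position $\gamma+(0,1)$.

For $\tau\in\mathbb C$ and a function $\phi$ of $x$, put
$$
D_\tau\phi=\big((i\tau)^a\partial_x^\nu\phi\big)_{|\nu|+a=m}.
$$
Thus $D_0\phi$ is $\nabla_x^m\phi$ padded with zeros, and $D_\tau\phi=D_0\phi+(D_\tau\phi)^{\rm v}$. For $\tau\ne0$, $\|D_\tau\phi\|=\|D_{\bar\tau}\phi\|$ is an equivalent norm on $H^m=H^m(\mathbb R^n)$. A hat denotes the Fourier transform in $t$, with kernel $e^{-it\tau}$.

Apply (1) to $\Phi=\phi(x)\chi(t)$ with $\hat\chi\in C_c^\infty(\mathbb R)$. Using Plancherel's theorem and letting $\hat\chi$ concentrate at a point, we get
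$$
\operatorname{Re}\langle AD_s\phi,D_s\phi\rangle\ge\lambda\|D_s\phi\|^2\qquad(s\in\mathbb R,\ \phi\in H^m).
\tag{3}
$$
Consider the double sector
$$
\Sigma=\{se^{i\theta}:s\in\mathbb R\setminus\{0\},\ |\theta|<\lambda/(4m\Lambda)\}.
$$
For $\tau=se^{i\theta}$, the entries of $D_\tau\phi$ and $D_{\bar\tau}\phi$ are those of $D_s\phi$ multiplied by $e^{\pm ia\theta}$. Since $|e^{\pm ia\theta}-1|\le m|\theta|$, (3) gives
$$
\operatorname{Re}\langle AD_\tau\phi,D_{\bar\tau}\phi\rangle\ge\tfrac\lambda2\|D_\tau\phi\|^2\qquad(\tau\in\Sigma).
\tag{4}
$$

Let $\varphi_j=\partial_t^j\varphi(\cdot,0)$, and define the array $B(\tau)$ by
$$
B(\tau)_{(\nu,a)}=-\sum_{0\le j<a}(i\tau)^{a-j}\partial_x^\nu\varphi_j.
$$
By (4) and Lax–Milgram, for each $\tau\in\Sigma$ there is a unique $G(\tau)\in L^2(\mathbb R^n;\mathbb C^N)$ with
$$
G(\tau)-B(\tau)\in D_\tau H^m,\qquad\langle AG(\tau)-g,D_{\bar\tau}\phi\rangle=0\quad(\phi\in H^m).
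\tag{5}
$$
If we write $G=B+D_\tau v$, then $v$ solves an invertible linear equation whose operator and right side are polynomials in $\tau$. Hence $G$ is holomorphic in $\Sigma$.

**Lemma 1.** *Let $V\in L^2(\mathbb R^{n+1})$ equal $-\nabla^m(\mathcal Sg+\widetilde{\mathcal D}f)$ on $\{t\ne0\}$. Then $i\tau\hat V(\tau)=G(\tau)$ for almost every real $\tau$.*

*Proof.* By the definitions, $V=\mathbf 1_+\nabla^m\varphi+\nabla^mw$ for some $w\in\dot W^2_m$, and
$$
\langle AV,\nabla^m\Phi\rangle_{\mathbb R^{n+1}}=-\sum_\gamma\langle g_\gamma,\partial^\gamma\Phi(\cdot,0)\rangle .
$$
Take $\Phi=\phi(x)\chi(t)$ as above, with $\phi$ in a countable dense subset of $H^m$. Since $\hat\chi$ is arbitrary, for almost every $\tau$ and all $\phi\in H^m$ we have
$$
\langle A\hat V(\tau),D_\tau\phi\rangle=-\sum_{\gamma=(\nu,a)}\langle g_\gamma,(i\tau)^a\partial_x^\nu\phi\rangle.
$$
Multiplying by $i\tau$ shows that $i\tau\hat V(\tau)$ satisfies the second condition in (5).

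The identities $\partial_t^{m-a}(\partial_x^\nu\partial_t^aw)=\partial_x^\nu(\partial_t^mw)$ show that, for almost every $\tau$, the function $v=(i\tau)^{-m}\widehat{\partial_t^mw}(\tau)$ lies in $H^m$ and $\widehat{\nabla^mw}(\tau)=D_\tau v$. Integration by parts in $t$ gives
$$
i\tau\,\widehat{\mathbf 1_+\nabla^m\varphi}(\tau)=B(\tau)+D_\tau\big(i\tau\,\widehat{\mathbf 1_+\varphi}(\tau)\big).
$$
So the first condition in (5) holds too. ∎

Sections 3–5 prove the following estimate. Note that $\tau$ and $\sigma$ may lie in opposite halves of $\Sigma$.

**Proposition 2.** *There are $K=K(m,n,\lambda,\Lambda)\ge1$ and numbers $\varepsilon_k\ge0$, $k\in\mathbb Z$, such that $\sum_k\varepsilon_k^2\le C(\|f\|^2+\|g\|^2)$ and*
$$
\|G(\tau)-G(\sigma)\|\le C\varepsilon_k\quad\text{for all }\tau,\sigma\in\Sigma_k:=\{z\in\Sigma:K2^k\le|z|\le16K2^k\}.
$$

*Proof of the Theorem from Proposition 2.* Let $I_k=\{\tau\in\mathbb R:2K2^k\le|\tau|<4K2^k\}$. The disc of radius $c2^k$ about any point of $I_k\cup I_{k+1}$ lies in $\Sigma_k$. By Cauchy's estimate, $\|\partial_\tau G\|\le C2^{-k}\varepsilon_k$ on $I_k\cup I_{k+1}$.

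For $j\le k$, $\tau\in I_j$ and $\sigma\in I_k$, it follows that
$$
\|G(\tau)-G(\sigma)\|\le C2^{-k}|\tau-\sigma|\,(\varepsilon_j+\dots+\varepsilon_k).
$$
Indeed, if $k\le j+1$ and $\tau\sigma>0$, integrate the derivative bound. Otherwise $|\tau-\sigma|\ge2^k$, and we chain the bounds of the proposition. By Cauchy–Schwarz,
$$
\mathcal I:=\iint_{\mathbb R^2}\frac{\|G(\tau+s)-G(\tau)\|^2}{s^2}\,d\tau\,ds
\le C\sum_{j\le i\le k}2^{j-k}(k-j+1)\,\varepsilon_i^2\le C\sum_i\varepsilon_i^2.
$$

By Lemma 1, $G(\cdot+s)-G$ is the Fourier transform of the distribution $(e^{-ist}-1)\partial_tV$. This distribution is therefore in $L^2$ for almost every $s$. In particular, $\partial_tV$ is locally square integrable on $\{t\ne0\}$. Since $\int_{\mathbb R}|e^{-ist}-1|^2s^{-2}ds=2\pi|t|$, Plancherel's theorem gives
$$
\mathcal I=4\pi^2\int_{t\ne0}\|\partial_tV(\cdot,t)\|^2\,|t|\,dt.
$$
This proves (2). ∎

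## 3. A Carleson estimate from nested projections

Let $Q\subset\mathbb R^n$ be a cube with sides parallel to the axes. We write $\ell(Q)$ for its side length, $\operatorname{av}_Q$ for the average over $Q$, and $\frac12Q$ for the concentric cube of half the side length. Let $\mathbb D(Q)$ be the family of its dyadic subcubes, including $Q$.

On $L^2(Q)$, let $E_j$ denote averaging over the dyadic subcubes of side $2^{-j}\ell(Q)$, and let $\Delta_j=E_{j+1}-E_j$. The seminorm
$$
[Y]_Q=\Big(\sum_{j\ge0}2^{-j}\|\Delta_jY\|_Q^2\Big)^{1/2}
$$
measures, in a weak sense, how far $Y$ is from being constant. The $\Delta_j$ are mutually orthogonal projections, and $\|\Delta_j\Psi\|_Q\le C2^{-j}\ell(Q)\|\nabla\Psi\|_Q$ by Poincaré's inequality. Therefore
$$
|\langle Y-\operatorname{av}_QY,\Psi\rangle_Q|\le\sum_j\|\Delta_jY\|_Q\|\Delta_j\Psi\|_Q\le C\ell(Q)\,[Y]_Q\|\nabla\Psi\|_Q
\tag{6}
$$
for $\Psi\in H^1(Q)$, and
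$$
\sum_{R\in\mathbb D(Q)}[Y]_R^2=\sum_{0\le k\le j}2^{k-j}\|\Delta_jY\|_Q^2\le2\|Y\|_Q^2.
\tag{7}
$$

The next lemma is the heart of the proof. It gives a bound like (7) for a function that changes with the cube $R$.

**Lemma 3.** *For each $R\in\mathbb D(Q)$, let $\pi_R$ be the orthogonal projection onto a closed subspace $\mathcal X(R)\subset L^2(R;\mathbb C^N)$. Suppose that restriction maps $\mathcal X(R)$ into $\mathcal X(R')$ whenever $R'\subset R$. If $y,z:Q\to\mathbb C^N$ are measurable and $|y|,|z|\le1$, then*
$$
\sum_{R\in\mathbb D(Q)}[\,\bar z\cdot\pi_Ry\,]_R^2\le20\,|Q|.
$$

*Proof.* Let $\pi_j$ be the orthogonal projection on $L^2(Q;\mathbb C^N)$ that acts as $\pi_R$ on each cube $R$ of generation $j$. By hypothesis, the ranges of the $\pi_j$ increase with $j$. So the differences $\delta_j=\pi_{j+1}-\pi_j$ are mutually orthogonal projections, and
$$
\sum_j\|\delta_jy\|_Q^2\le|Q|,\qquad\sum_j\|\delta_jz\|_Q^2\le|Q|.
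\tag{8}
$$

Put $\mu_j=E_j(\bar z\cdot\pi_jy)$. On a cube $R$ of generation $j$ it equals $|R|^{-1}\langle\pi_Ry,z\rangle_R$, so $|\mu_j|\le1$. The projection $\delta_j$ commutes with multiplication by the indicator of such a cube. Hence $\langle\delta_jy,z\rangle_R=\langle\delta_jy,\delta_jz\rangle_R$, that is,
$$
E_j\mu_{j+1}-\mu_j=E_j(\bar z\cdot\delta_jy)=E_j\big(\overline{\delta_jz}\cdot\delta_jy\big).
$$
Since $\mu_j$ and $E_j\mu_{j+1}$ are bounded by $1$, this implies
$$
\|\mu_j\|_Q^2-\|E_j\mu_{j+1}\|_Q^2\le2\int_Q|E_j\mu_{j+1}-\mu_j|\le2\|\delta_jy\|_Q\|\delta_jz\|_Q.
$$
Now $\Delta_j(\bar z\cdot\pi_{j+1}y)=\mu_{j+1}-E_j\mu_{j+1}$. By Pythagoras,
$$
\begin{aligned}
\|\Delta_j(\bar z\cdot\pi_{j+1}y)\|_Q^2&=\|\mu_{j+1}\|_Q^2-\|E_j\mu_{j+1}\|_Q^2\\
&\le\|\mu_{j+1}\|_Q^2-\|\mu_j\|_Q^2+2\|\delta_jy\|_Q\|\delta_jz\|_Q.
\end{aligned}
$$
Sum over $j$. The first two terms telescope and (8) controls the third, so
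$$
\sum_j\|\Delta_j(\bar z\cdot\pi_{j+1}y)\|_Q^2\le3|Q|.
\tag{9}
$$

Finally, $\pi_ky=\pi_{j+1}y-\sum_{i=k}^j\delta_iy$ for $k\le j$, and the $\delta_iy$ are orthogonal. The sum in the lemma is therefore
$$
\sum_{k\le j}2^{k-j}\|\Delta_j(\bar z\cdot\pi_ky)\|_Q^2
\le2\sum_{k\le j}2^{k-j}\|\Delta_j(\bar z\cdot\pi_{j+1}y)\|_Q^2+2\sum_{k\le i\le j}2^{k-j}\|\delta_iy\|_Q^2.
$$
By (9) and (8), this is at most $12|Q|+8|Q|$. ∎

From now on we take
$$
\mathcal X(Q)=\big\{F=D_0\psi+p:\ \psi\in H^m(Q),\ p\in\mathbb C^N,\ \ AF\perp D_0H^m_0(Q)\big\}.
$$
One should think of these as the $t$-independent $m$-th gradients of solutions in $Q\times\mathbb R$. By Poincaré's inequality $D_0H^m(Q)$ is closed in $L^2$, and hence so is $\mathcal X(Q)$. The restriction property holds because test functions extend by zero. Note that $F^{\rm v}$ is constant for every $F\in\mathcal X(Q)$.

**Lemma 4.** *There are linear maps $b_Q:\mathbb C^N\to\mathcal X(Q)$ and numbers $\beta_Q\ge0$ such that, for all cubes $Q$ and all $p\in\mathbb C^N$,*
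$$
\operatorname{av}_Q(b_Qp)=p,\qquad\|b_Qp\|_Q\le C|Q|^{1/2}|p|,\qquad[b_Qp]_Q+[Ab_Qp]_Q\le\beta_Q|p|,
$$
*and*
$$
\sum_{R\in\mathbb D(Q)}\beta_R^2\le C|Q|.
\tag{10}
$$

*Proof.* By (3) with $s=0$ and Lax–Milgram, there is $\psi\in H^m_0(Q)$ such that $F=p+D_0\psi\in\mathcal X(Q)$ and $\|F\|_Q\le C|Q|^{1/2}|p|$. Since $\operatorname{av}_QF=p$,
$$
|Q||p|^2=\langle F,p\rangle_Q=\langle F,\pi_Qp\rangle_Q\le C|Q|^{1/2}|p|\,\|\pi_Qp\|_Q.
$$
So the matrix defined by $M_Qp=\operatorname{av}_Q(\pi_Qp)$ satisfies
$$
M_Qp\cdot\bar p=|Q|^{-1}\|\pi_Qp\|_Q^2\ge c|p|^2.
$$
Set $b_Qp=\pi_Q(M_Q^{-1}p)$ and $\beta_Q=c^{-1}\sum_\alpha\big([\pi_Qe_\alpha]_Q+[A\pi_Qe_\alpha]_Q\big)$. The first three properties follow.

Each entry of $\pi_Re_\alpha$ or $A\pi_Re_\alpha$ has the form $\bar z\cdot\pi_Re_\alpha$, where $\bar z$ is a unit array or a row of $A$. So Lemma 3 gives (10). ∎

## 4. Estimates on one cube

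Fix a cube $Q$ with side $\ell$, and $\tau\in\Sigma$ with $\kappa:=|\tau|\ell\ge1$. For $Y,J\in L^2(Q;\mathbb C^N)$, define
$$
d(Y)=\inf_{v\in H^m(Q)}\|Y-D_\tau v\|_Q,\qquad
d^*(J)=\sup_{0\ne\phi\in H^m_0(Q)}\frac{|\langle J,D_{\bar\tau}\phi\rangle_Q|}{\|D_{\bar\tau}\phi\|_Q}.
$$
Both are seminorms bounded by $\|\cdot\|_Q$. They measure the local failure of the two types of condition in (5).

**Lemma 5.** *The following hold with $C$ independent of $\kappa$.*

**(a)** *For every $Y$,*
$$
\|Y\|_{\frac12Q}\le C\big(d(Y)+d^*(AY)+\kappa^{-1}\|Y^{\rm v}\|_Q\big).
$$

**(b)** *If $Y\in D_0H^m(Q)+\mathbb C^N$ and $\operatorname{av}_QY\in\mathbb Ce_\perp$, then $d(Y)\le C\kappa^m[Y]_Q$.*

**(c)** *If $J\perp D_0H^m_0(Q)$, then $d^*(J)\le C\kappa[J]_Q+|Q|^{1/2}|\operatorname{av}_QJ_\perp|$.*

*Proof.* (a) This is Caccioppoli's inequality. Replacing $Y$ by $D_\tau v$ changes each side by at most $C\|Y-D_\tau v\|_Q$. So it suffices to treat $Y=D_\tau v$.

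Choose $\eta\in C_c^\infty(Q)$ with $0\le\eta\le1$, $\eta=1$ on $\frac12Q$, and $|\nabla^j\eta|\le C\ell^{-j}$ for $j\le m$. Let $w=\eta^mv$. For $j\ge1$ and $a+j\le m$,
$$
|\tau|^a\ell^{-j}|\nabla^{m-a-j}v|=\kappa^{-j}|\tau|^{a+j}|\nabla^{m-a-j}v|\le\kappa^{-1}|Y^{\rm v}|.
$$
Also $|\nabla^j(\eta^{2m})|\le C\ell^{-j}\eta^m$ for $j\le m$. Leibniz's rule therefore gives
$$
\eta^mY=D_\tau w+Z_1,\qquad D_{\bar\tau}(\eta^{2m}v)=\eta^m(D_{\bar\tau}w+Z_2),\qquad|Z_1|+|Z_2|\le C\kappa^{-1}|Y^{\rm v}|.
$$
Hence
$$
\langle AY,D_{\bar\tau}(\eta^{2m}v)\rangle_Q=\langle A(D_\tau w+Z_1),D_{\bar\tau}w+Z_2\rangle_Q.
$$
Put $\omega=\|D_\tau w\|_Q$ and $\rho=\kappa^{-1}\|Y^{\rm v}\|_Q$. By (4),
$$
\tfrac\lambda2\omega^2\le d^*(AY)(\omega+C\rho)+C\rho\,\omega+C\rho^2.
$$
Thus $\|Y\|_{\frac12Q}\le\omega\le C(d^*(AY)+\rho)$.

(b) A constant array with zero vertical part is $D_0$ of a polynomial. So we can write $Y=D_0\psi+se_\perp$, with $s\in\mathbb C$ and $\operatorname{av}_QD_0\psi=0$. After subtracting a polynomial of degree less than $m$ from $\psi$, all derivatives of $\psi$ of order $0,\dots,m$ have mean zero.

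Let $h=\partial^\nu\psi$ with $|\nu|=m-1$. Expanding $h$ in a cosine series gives a solution of the Neumann problem for $-\Delta\zeta=h$ in $Q$, with $\|\nabla^2\zeta\|_Q\le C\|h\|_Q$. The entries of $\nabla h$ are entries of $Y$ and have mean zero. By (6),
$$
\|h\|_Q^2=\langle\nabla h,\nabla\zeta\rangle_Q\le C\ell\,[Y]_Q\|h\|_Q.
$$
Poincaré's inequality now gives $\|\nabla^{m-a}\psi\|_Q\le C\ell^a[Y]_Q$ for $1\le a\le m$. For $v=\psi+(i\tau)^{-m}s$ we have $D_\tau v-Y=(D_\tau\psi)^{\rm v}$, whose norm is at most $C\kappa^m[Y]_Q$.

(c) Let $\phi\in H^m_0(Q)$ with $\|D_{\bar\tau}\phi\|_Q=1$, and put $\Psi=(D_{\bar\tau}\phi)^{\rm v}$. Then $\|\Psi\|_Q\le1$ and $\|\nabla\Psi\|_Q\le C|\tau|$. All entries of $\Psi$ other than $\Psi_\perp$ have mean zero. Since $J\perp D_0\phi$,
$$
\langle J,D_{\bar\tau}\phi\rangle_Q=\langle J-\operatorname{av}_QJ,\Psi\rangle_Q+\langle\operatorname{av}_QJ_\perp,\Psi_\perp\rangle_Q.
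$$
Apply (6) to the first term and Cauchy–Schwarz to the second. ∎

Part (b) leaves the mean of $Y_\perp$ free, while part (c) asks for control of the mean of $J_\perp$. We use the first to adjust the second.

**Lemma 6.** *Let $Q$ be a cube, $p\in\mathbb C^N$, $q\in\mathbb C$, and $h=|p|+|q|$. There is $F\in\mathcal X(Q)$ with $\operatorname{av}_QF-p\in\mathbb Ce_\perp$, $\|F\|_Q\le C|Q|^{1/2}h$, and*
$$
[F]_Q+[AF]_Q+|Q|^{1/2}\,|\operatorname{av}_Q(AF)_\perp-q|\le C\beta_Qh.
$$

*Proof.* Let $Y=b_Qe_\perp$ and $a_Q=\operatorname{av}_Q(AY)_\perp$. Then $Y^{\rm v}=e_\perp$. For any $\kappa\ge1$, the three parts of Lemma 5 with $\tau=\kappa/\ell(Q)$ give
$$
2^{-n/2}\le|Q|^{-1/2}\|Y\|_{\frac12Q}\le C\big(\kappa^m\beta_Q|Q|^{-1/2}+|a_Q|+\kappa^{-1}\big).
$$
Fixing $\kappa$ large, we see that $|a_Q|\ge c$ or $\beta_Q\ge c|Q|^{1/2}$.

If $|a_Q|\ge c$, take $F=b_Q(p+se_\perp)$ with
$$
s=a_Q^{-1}\big(q-\operatorname{av}_Q(Ab_Qp)_\perp\big).
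$$
Then $|s|\le Ch$ and $\operatorname{av}_Q(AF)_\perp=q$.

Otherwise take $F=b_Qp$. Then $|Q|^{1/2}|\operatorname{av}_Q(AF)_\perp-q|\le C|Q|^{1/2}h\le C\beta_Qh$.

In both cases Lemma 4 gives the remaining bounds. ∎

## 5. Proof of Proposition 2

The number $K\ge1$ will be chosen in Step 4. Until then, constants that depend on it are written $C_K$.

**Step 1: overlapping cubes.** Let $\mathcal Q_k$ be the family of cubes of side $2^{-k}$ with vertices in $\frac132^{-k}\mathbb Z^n$. These cubes have overlap $3^n$, and the cubes $\frac12Q$, $Q\in\mathcal Q_k$, cover $\mathbb R^n$. The family $\bigcup_k\mathcal Q_k$ is the union of the $3^n$ dyadic grids
$$
\big\{2^{-k}\big([0,1)^n+z+(-1)^k\omega\big):k\in\mathbb Z,\ z\in\mathbb Z^n\big\},\qquad\omega\in\{0,\tfrac13,\tfrac23\}^n.
$$

For every $Y\in L^2(\mathbb R^n;\mathbb C^N)$ and all constants $c_Q\in\mathbb C^N$,
$$
\sum_{Q\in\mathcal Q_k}\|Y-c_Q\|_Q^2\le C\sum_{Q\in\mathcal Q_k}\|Y-c_Q\|_{\frac12Q}^2.
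\tag{11}
$$
Indeed, $Q$ is covered by the cubes $\frac12R$, where $R$ runs over the $3^n$ cubes of $\mathcal Q_k$ with centre in $Q$. For each such $R$ we have $|\frac12R\cap\frac12Q|\ge6^{-n}|Q|$. Hence
$$
|Q|^{1/2}|c_Q-c_R|\le6^{n/2}\big(\|Y-c_Q\|_{\frac12Q}+\|Y-c_R\|_{\frac12R}\big).
$$
So $\|Y-c_Q\|_Q\le C\sum_R\|Y-c_R\|_{\frac12R}$, and (11) follows by squaring and summing.

**Step 2: the local solutions and the numbers $\varepsilon_k$.** Fix a smooth function of $\xi\in\mathbb R^n$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $P_k$ be the Fourier multiplier whose symbol is this function evaluated at $2^{-k}\xi$.

For $Q\in\mathcal Q_k$, let $F_Q$ be given by Lemma 6 with
$$
p_Q=\operatorname{av}_QP_kf,\qquad q_Q=\operatorname{av}_Qg_\perp,\qquad h_Q=|p_Q|+|q_Q|.
$$
Note that $F_Q$ does not depend on $\tau$. With $\mathcal F$ the Fourier transform in $x$, define
$$
\varepsilon_k^2=\int_{\mathbb R^n}\min\Big(\frac{|\xi|}{2^k},\frac{2^k}{|\xi|}\Big)^2|\mathcal Ff(\xi)|^2\,d\xi+\sum_{Q\in\mathcal Q_k}[g]_Q^2+\sum_{Q\in\mathcal Q_k}\beta_Q^2h_Q^2.
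$$
When we sum over $k$, the first term contributes at most $C\|f\|^2$. The second contributes at most $C\|g\|^2$, by (7) on each grid.

The third term is handled by Carleson's lemma, whose proof we recall. Since $P_0$ has a Schwartz kernel, we have $h_Q\le h^*:=C(Mf+Mg)$ on $Q$, where $M$ is the Hardy–Littlewood maximal operator. In each grid, the maximal cubes with $h_Q^2>s$ are disjoint subsets of $\{(h^*)^2>s\}$. Applying (10) to these cubes gives
$$
\sum_Q\beta_Q^2h_Q^2=\int_0^\infty\sum_{h_Q^2>s}\beta_Q^2\,ds\le C\|h^*\|^2\le C(\|f\|^2+\|g\|^2).
$$
Thus $\sum_k\varepsilon_k^2\le C(\|f\|^2+\|g\|^2)$. Also $\sum_{Q\in\mathcal Q_k}\|F_Q\|_Q^2\le C\|h^*\|^2<\infty$.

**Step 3: the Dirichlet data.** Fix $k$ and $\tau\in\Sigma_k$. Recall that $f_{(\nu,a)}=\partial_x^\nu\varphi_a$ for $a<m$, and $f_\perp=0$. Comparing entries gives
$$
B(\tau)+D_\tau\sum_{j=0}^{m-1}(i\tau)^{-j}P_k\varphi_j=P_kf+r,
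$$
where
$$
r_{(\nu,a)}=\sum_{a<j<m}(i\tau)^{a-j}P_k\partial_x^\nu\varphi_j-\sum_{0\le j<a}(i\tau)^{a-j}(1-P_k)\partial_x^\nu\varphi_j.
$$
The array $f$ contains all $x$-derivatives of $\varphi_j$ of order $m-j$. Hence $|\mathcal F\partial_x^\nu\varphi_j|\le C|\xi|^{j-a}|\mathcal Ff|$ when $|\nu|=m-a$. The first sum thus carries positive powers of $|\xi|/|\tau|$ on $\{|\xi|\le2^{k+1}\}$. The second carries positive powers of $|\tau|/|\xi|$ on $\{|\xi|\ge2^k\}$. By (5) and Plancherel's theorem,
$$
G(\tau)-P_kf-r\in D_\tau H^m,\qquad\|r\|+2^{-k}\|\nabla P_kf\|\le C_K\varepsilon_k.
\tag{12}
$$

**Step 4: comparison.** On each $Q\in\mathcal Q_k$ we apply Lemma 5 to $Y=G(\tau)-F_Q$. Here $K\le\kappa\le16K$. Write
$$
Y=(G(\tau)-P_kf)+(P_kf-p_Q)+(p_Q-F_Q).
$$
Use (12) for the first term, Poincaré's inequality for the second, and Lemmas 5(b) and 6 for the third. This gives
$$
d(Y)\le\|r\|_Q+C2^{-k}\|\nabla P_kf\|_Q+C_K\beta_Qh_Q.
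$$

By (5), $d^*(AY)=d^*(g-AF_Q)$. Since $g=g^{\rm v}$ and $F_Q\in\mathcal X(Q)$, the array $g-AF_Q$ is orthogonal to $D_0H^m_0(Q)$. Lemmas 5(c) and 6 give
$$
d^*(AY)\le C_K\big([g]_Q+\beta_Qh_Q\big).
$$

Insert both bounds into Lemma 5(a), square, and sum over $Q\in\mathcal Q_k$. By (12) and the bounded overlap,
$$
X(\tau):=\sum_{Q\in\mathcal Q_k}\|G(\tau)-F_Q\|_{\frac12Q}^2\le C_K\varepsilon_k^2+CK^{-2}\sum_{Q\in\mathcal Q_k}\|G(\tau)^{\rm v}-F_Q^{\rm v}\|_Q^2.
$$
Each $F_Q^{\rm v}$ is constant, so (11) bounds the last sum by $CX(\tau)$. Also $X(\tau)$ is finite, by Step 2. We now fix $K=K(m,n,\lambda,\Lambda)$ so large that the last term can be absorbed. Then
$$
X(\tau)\le C\varepsilon_k^2\qquad(\tau\in\Sigma_k).
$$

The cubes $\frac12Q$ cover $\mathbb R^n$, and the $F_Q$ do not depend on $\tau$. Hence, for $\tau,\sigma\in\Sigma_k$,
$$
\|G(\tau)-G(\sigma)\|^2\le2X(\tau)+2X(\sigma)\le C\varepsilon_k^2.
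$$
This proves Proposition 2, and with it the Theorem. ∎

## References

These works are cited for definitions, history and credit. The proof above uses no result from them.

**[AAAHK]** M. A. Alfonseca, P. Auscher, A. Axelsson, S. Hofmann, S. Kim, *Analyticity of layer potentials and $L^2$ solvability of boundary value problems for divergence form elliptic equations with complex $L^\infty$ coefficients*, Adv. Math. 226 (2011); arXiv:0705.0836.

**[AHLMT]** P. Auscher, S. Hofmann, M. Lacey, A. McIntosh, Ph. Tchamitchian, *The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$*, Ann. of Math. 156 (2002).

**[AHMT]** P. Auscher, S. Hofmann, A. McIntosh, Ph. Tchamitchian, *The Kato square root problem for higher order elliptic operators and systems on $\mathbb R^n$*, J. Evol. Equ. 1 (2001).

**[AKM]** S. Armstrong, T. Kuusi, J.-C. Mourrat, *Mesoscopic higher regularity and subadditivity in elliptic homogenization*, Comm. Math. Phys. 347 (2016); arXiv:1507.06935. See also their book *Quantitative Stochastic Homogenization and Large-Scale Regularity*, Springer, 2019; arXiv:1705.05300.

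**[AKMc]** A. Axelsson, S. Keith, A. McIntosh, *Quadratic estimates and functional calculi of perturbed Dirac operators*, Invent. Math. 163 (2006).

**[AS]** S. Armstrong, C. Smart, *Quantitative stochastic homogenization of convex integral functionals*, Ann. Sci. Éc. Norm. Supér. 49 (2016); arXiv:1406.0996.

**[B]** A. Barton, *Gradient estimates and the fundamental solution for higher-order elliptic systems with rough coefficients*, Manuscripta Math. 151 (2016).

**[BHM1]** A. Barton, S. Hofmann, S. Mayboroda, *Square function estimates on layer potentials for higher-order elliptic equations*, Math. Nachr. 290 (2017), 2459–2511; arXiv:1508.04988.

**[BHM2]** A. Barton, S. Hofmann, S. Mayboroda, *Bounds on layer potentials with rough inputs for higher order elliptic equations*, arXiv:1703.06847.

**[GH]** A. Grau de la Herrán, S. Hofmann, *Generalized local $Tb$ theorems for square functions*, Mathematika 63 (2017).

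**[H]** L. Haardt, *The Kato square root property for fractional elliptic operators in divergence form*, arXiv:2611.06391 (2026).

**[R]** A. Rosén, *Layer potentials beyond singular integral operators*, Publ. Mat. 57 (2013); arXiv:1210.7582.
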